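\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\eps{\varepsilon}
\newcommand\qc{\mathrm{qc}}
\newcommand\calH{\mathcal H}
\newcommand\calF{\mathcal F}
\newcommand\calP{\mathcal P}
\newcommand\dd{\,\mathrm d}
\newcommand\dH{\,\mathrm d\mathcal H^{n-1}}
\newcommand\oB{\overline B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large A short proof of the relaxation theorem\\[1.5mm]
for superlinear free-discontinuity energies}\\[4mm]
Claude. Autonomous unpublished manuscript\\[4mm]
\begin{minipage}{0.8\textwidth}
We give a short proof of the relaxation theorem of Conti, Focardi and Iurlano for energies on $SBV$ that are superlinear for large gradients and for small jumps. No density theorem is used. The power law they assume for small jumps is not needed either, so that Read--Shockley growth is covered. The same tools yield a short proof of their phase-field approximation theorem.
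\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$ be bounded and open. Models of cohesive fracture and of grain boundaries lead to the energy
\[
H(u):=\int_\Omega\Psi(\nabla u)\dd x+\int_{J_u}g([u],\nu_u)\dH,\qquad u\in SBV(\Omega;\R^m),
\]
which we extend by $\infty$ to the rest of $L^1(\Omega;\R^m)$. We consider the case in which $g(z,\nu)$ tends to zero with $z$, but more slowly than $|z|$. An energy bound then excludes a Cantor part in the limit, but it does not control $\calH^{n-1}(J_u)$.

Precisely, $\Psi$ is continuous and, for some $q>1$ and $c\ge1$,
\begin{equation}\label{Psi}
\big(\tfrac1c|\xi|^q-c\big)\vee0\le\Psi(\xi)\le c(|\xi|^q+1)\qquad\text{for all }\xi\in\R^{m\times n}.
\end{equation}
The Borel function $g:\R^m\times S^{n-1}\to[0,\infty)$ satisfies
\begin{equation}\label{g}
\begin{gathered}
g(z,\nu)=g(-z,-\nu),\qquad \tfrac1c g_0(|z|)\le g(z,\nu)\le c\,g_0(|z|),\\
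|g(z,\nu)-g(z',\nu)|\le c\,g_0(|z-z'|),
\end{gathered}
\end{equation}
where $g_0:[0,\infty)\to[0,\infty)$ is continuous, nondecreasing and subadditive, vanishes only at $0$, and
\begin{equation}\label{super}
\lim_{s\to0}g_0(s)/s=\infty.
\end{equation}

For jump sets of bounded measure, lower semicontinuity of the surface term is governed by $BV$-ellipticity \cite{AB,A90} and that of the bulk term by quasiconvexity \cite{A94}; for relaxation see \cite{BFLM}. Kristensen \cite{K} removed the bound on the jump sets for the bulk term. Conti, Focardi and Iurlano \cite[Theorem~1.3]{CFI} then proved the following result, assuming in addition that $\Omega$ is Lipschitz and that $g_0(s)/s^\gamma$ has a finite positive limit at $0$ for some $\gamma\in(0,1)$.

\begin{theorem}\label{main}
Assume \eqref{Psi}--\eqref{super}. The relaxation of $H$ in $L^1(\Omega;\R^m)$ is
\[
\overline H(u)=\int_\Omega\Psi^\qc(\nabla u)\dd x+\int_{J_u}g_{BV}([u],\nu_u)\dH
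\]
if $u\in(GSBV(\Omega))^m$ and $\nabla u\in L^q(\Omega;\R^{m\times n})$, and $\overline H(u)=\infty$ otherwise.
\end{theorem}

Here $\Psi^\qc$ is the quasiconvex envelope of $\Psi$ and $g_{BV}$ is the $BV$-elliptic envelope of $g$. The theorem includes the Read--Shockley growth $g_0(s)\sim s|\ln s|$, which is left open in \cite{CFI}.

In \cite{CFI} both the upper bound and the description of $g_{BV}$ rest on the density theorem for piecewise affine functions of \cite{CFId} (see \cite{BCG} for the case $\nabla u=0$). The main simplification here is to leave $u$ unregularized. Our competitors have the form $u+\varphi+w$, where $\varphi$ is Lipschitz and changes only the gradient, and $w$ is piecewise constant and changes only the jumps. Each correction comes from one Vitali covering by nearly optimal cells, a device taken from the global method \cite{BFLM}. The construction of $w$ also identifies $g_{BV}$.

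For the lower bound we use the blow-up method \cite{FM} and two inequalities valid for all $SBV$ functions. The surface inequality comes from rounding the values of $u$, as in \cite{A90,CFI}. As in \cite{CFI} we average over the rounding scale, but we choose the scales as a discretizing sequence for $g_0$, a tool of interpolation theory \cite{BK}. This shortens the estimate and removes the power law. The bulk inequality comes from Lipschitz truncation, as in \cite{AF,A94}, with an average over the truncation level as in \cite[Proposition~2.3]{CFI}. Applying it directly to $BV$ functions makes the approximation of $\Psi$ by integrands of linear growth unnecessary.

These tools also give the second theorem in the introduction of \cite{CFI}. Let $p>1$, $\ell>0$, $q':=q/(q-1)$, and for $t\in[0,1]$ set
\[
f(t):=\frac{\ell t}{(1-t)^p},\qquad f_\eps(t):=1\wedge\eps^{1/q'}f(t),\qquad W(t):=\frac{(1-t)^{q'}}{q'q^{q'/q}},
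\]
with $f(1)=\infty$ and $0\cdot\infty=0$. Define
\[
\calF_\eps(u,v):=\int_\Omega\Big(f_\eps^q(v)\Psi(\nabla u)+\frac{W(v)}\eps+\eps^{q-1}|\nabla v|^q\Big)\dd x
\]
on $W^{1,q}(\Omega;\R^m\times[0,1])$, and $\calF_\eps:=\infty$ on the rest of $L^1(\Omega;\R^{m+1})$. A \emph{profile for} $z\in\R^m$ is a pair $(\alpha,\beta)\in W^{1,q}_{\rm loc}(\R;\R^m\times[0,1])$ equal to $(0,1)$ near $-\infty$ and to $(z,1)$ near $+\infty$.

\begin{theorem}\label{phase}
Let $\Omega$ be Lipschitz and assume \eqref{Psi}. Suppose that $\Psi(t\xi)/t^q\to\Psi_\infty(\xi)$ as $t\to\infty$, uniformly for $|\xi|=1$, and that
\begin{equation}\label{proj}
\Psi_\infty(\xi)\ge\Psi_\infty(\xi\nu\otimes\nu)\qquad\text{for all }\xi\in\R^{m\times n},\ \nu\in S^{n-1}.
\end{equation}
Let $g(z,\nu)$ be the infimum, over the profiles for $z$, of
\[
I_\nu(\alpha,\beta):=\int_\R\big(f^q(\beta)\Psi_\infty(\alpha'\otimes\nu)+W(\beta)+|\beta'|^q\big)\dd t.
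\]
Then $\calF_\eps$ $\Gamma$-converges in $L^1(\Omega;\R^{m+1})$ to the functional equal to
\[
\int_\Omega\Psi^\qc(\nabla u)\dd x+\int_{J_u}g([u],\nu_u)\dH
\]
if $u\in(GSBV(\Omega))^m$, $\nabla u\in L^q$ and $v=1$ a.e., and to $\infty$ otherwise.
\end{theorem}

This is \cite[Theorem~1.4]{CFI}. There the infimum is taken on $(-T/2,T/2)$ and $T\to\infty$, which gives the same $g$ after extension by constants. We do not revisit the further results of \cite{CFI} without \eqref{proj}. For surface densities that are linear at the origin, see the recent papers \cite{Col,DF}.

Sections~\ref{s:lsc} and~\ref{s:rel} prove the lower and the upper bound in Theorem~\ref{main}. Section~\ref{s:pf} proves Theorem~\ref{phase} and is not needed for Theorem~\ref{main}.

\subsection{Notation}

We follow \cite{AFP} for the basic theory of $BV$ functions. We write $|A|$ for Lebesgue measure, $\omega_k$ for the volume of the unit ball of $\R^k$, $\tau_s$ for componentwise truncation at $\pm s$, and $u_{z,\nu}:=z\chi_{\{x\cdot\nu>0\}}$. For a Borel set $A$, omitted if $A=\Omega$, let
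\[
H_\Psi(u;A):=\int_A\Psi(\nabla u)\dd x,\qquad H_g(u;A):=\int_{J_u\cap A}g([u],\nu_u)\dH,
\]
and similarly for other densities; $H_{g_0}$ has density $g_0(|z|)$. Since $\nu_u=\pm\nu_w$ a.e.\ on $J_u\cap J_w$, \eqref{g} gives
\begin{equation}\label{pert}
H_g(u+w;A)\le H_g(u;A)+cH_{g_0}(w;A).
\end{equation}

By subadditivity and monotonicity, the concave function $t\mapsto\inf_{s>0}(1+t/s)g_0(s)$ lies between $g_0$ and $2g_0$. We may therefore \emph{assume that $g_0$ is concave}. Then $g_0(t)/t$ is nonincreasing, $g_0(t)\le C(1+t)$, and
\begin{equation}\label{min}
s\wedge t\le\frac{s}{g_0(s)}\,g_0(t)\qquad\text{for }s,t>0.
\end{equation}

An $SBV$ function $w$ is \emph{piecewise constant} if $\nabla w=0$ and $\calH^{n-1}(J_w)<\infty$. We denote by $\calP(K)$ the class of such functions on $\R^n$ that vanish outside $K$. Let $Q^\nu$ be a unit cube centred at $0$ with a face orthogonal to $\nu$. A Borel density $h\ge0$ is \emph{$BV$-elliptic} if $h(z,\nu)\le H_h(u_{z,\nu}+w;Q^\nu)$ for all $z,\nu$ and all piecewise constant $w$ with compact support in $Q^\nu$. The supremum of all $BV$-elliptic $h\le g$ is $g_{BV}$. The envelope $\Psi^\qc$ is continuous and quasiconvex, satisfies \eqref{Psi}, and by \cite[Theorem~6.9]{D}
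\begin{equation}\label{dac}
|B_1|\Psi^\qc(\xi)=\inf\Big\{\int_{B_1}\Psi(\xi+\nabla\varphi)\dd x:\varphi\in W^{1,\infty}_0(B_1;\R^m)\Big\}.
\end{equation}

Besides the Vitali--Besicovitch covering theorem, we use two facts on densities \cite[Theorems~2.56 and~2.83]{AFP}.
\begin{itemize}
\item[(D1)] For a Radon measure $\mu\ge0$ let $\Theta_k(x):=\limsup_{r\to0}\mu(\oB_r(x))/(\omega_kr^k)$. Then $\mu(A)\ge\int_A\Theta_k\dd\calH^k$ for every Borel set $A$.
\item[(D2)] If $\phi\ge0$ is $\calH^{n-1}$-integrable and vanishes outside a countably rectifiable set, then $\int_{\oB_r(x)}\phi\dH=(\phi(x)+o(1))\,\omega_{n-1}r^{n-1}$ for $\calH^{n-1}$-a.e.\ $x$.
\end{itemize}

Recall that $u\in(GSBV(\Omega))^m$ means that $\tau_ku\in SBV_{\rm loc}$ for all $k$. Such a function is approximately differentiable a.e., $J_u=\bigcup_kJ_{\tau_ku}$, and $u^\pm=\lim_k(\tau_ku)^\pm$ \cite[Section~4.5]{AFP}. Surface integrals are understood to be $\infty$ unless the traces $u^\pm$ are finite $\calH^{n-1}$-a.e.\ on $J_u$. The following known fact (cf.\ \cite{AlF,DT}) justifies this convention.

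\begin{lemma}\label{traces}
Let $u\in(GSBV(\Omega))^m$ with $\nabla u\in L^1$ and $\sup_k\int_{J_{\tau_ku}}1\wedge|[\tau_ku]|\dH<\infty$. Then $u^\pm$ are finite $\calH^{n-1}$-a.e.\ on $J_u$.
\end{lemma}
\begin{proof}
By slicing \cite[Theorem~3.108]{AFP} and monotone convergence, $\int|(\tau_ku)'|+\sum1\wedge|[\tau_ku]|$ is bounded in $k$ on almost every line parallel to a coordinate axis. The size of a jump increases with $k$, so the jumps larger than $1$ lie in a finite set independent of $k$. Off this set the variation of $\tau_ku$ is bounded in $k$. Hence $u$ is locally bounded on the line. At almost every point of $J_u$ the traces are one-sided limits along one of these lines.
\end{proof}

If $u\in(GSBV\cap L^1(\Omega))^m$, $\nabla u\in L^q$ and $H_{g_0}(u)<\infty$, then $\tau_ku\in SBV(\Omega;\R^m)$ by \eqref{min}. For every Borel density $0\le h\le Cg_0$, dominated convergence gives
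\begin{equation}\label{trunc}
\tau_ku\to u\text{ in }L^1,\qquad H_{\Psi^\qc}(\tau_ku)\to H_{\Psi^\qc}(u),\qquad H_h(\tau_ku)\to H_h(u).
\end{equation}

\section{Lower semicontinuity}\label{s:lsc}

In this section $u_j\to u$ in $L^1(\Omega;\R^m)$ and $\sup_jH(u_j)<\infty$. Passing to a subsequence, we assume that $H(u_j)$ converges and that the measures $\mu_j:=H_\Psi(u_j;\cdot)+H_g(u_j;\cdot)$ converge weakly-$*$ to some $\mu$. We shall bound the densities $\Theta_{n-1}$ and $\Theta_n$ of $\mu$ from below, using that $\limsup_j\mu_j(B_r)\le\mu(\oB_r)$ for balls $B_r\subset\subset\Omega$.

By Ambrosio's closure theorem \cite[Theorem~4.7]{AFP}, a uniformly bounded scalar sequence on which $\int|\nabla\cdot|^q+H_{g_0}$ is bounded has its $L^1$ limit in $SBV$, and this functional is lower semicontinuous along it. We apply this to the components of $\tau_ku_j$. With Lemma~\ref{traces} it follows that
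\begin{equation}\label{domain}
u\in(GSBV(\Omega))^m,\qquad\nabla u\in L^q,\qquad u^\pm\text{ are finite a.e.\ on }J_u.
\end{equation}

\subsection{Lower semicontinuity for surface energies}

We work with a cell formula on the closed unit ball,
\begin{equation}\label{cell}
\hat g(z,\nu):=\frac1{\omega_{n-1}}\inf\big\{H_g(u_{z,\nu}+w;\oB_1):w\in\calP(\oB_1)\big\}.
\end{equation}
Lemma~\ref{envelope} will show that $\hat g=g_{BV}$.

\begin{lemma}\label{hatg}
The function $\hat g$ is continuous, $\hat g(z,\nu)=\hat g(-z,-\nu)$, and $g_0(|z|)/c\le\hat g(z,\nu)\le g(z,\nu)$.
\end{lemma}
\begin{proof}
The symmetry holds because $u_{-z,-\nu}=u_{z,\nu}-z$, and $w=0$ gives $\hat g\le g$. On almost every line parallel to $\nu$ through $B_1$, the jumps of $u_{z,\nu}+w$ lie in $\oB_1$ and add up to $z$. Subadditivity of $g_0$ then gives the lower bound. Finally, testing $\hat g(z',\nu')$ with $w+\chi_{B_1}(u_{z,\nu}-u_{z',\nu'})$ and using \eqref{pert}, we get
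\[
\omega_{n-1}\big(\hat g(z',\nu')-\hat g(z,\nu)\big)\le c\int_{\partial B_1}g_0(|u_{z,\nu}-u_{z',\nu'}|)\dH.\qedhere
\]
\end{proof}

\begin{lemma}\label{round}
For every $\delta>0$ there is $C_\delta$ with the following property. For every ball $B$ and every $y\in SBV(B;\R^m)$ there is a piecewise constant $v$ with $|v-y|\le\delta$ and
\[
H_g(v;B)\le(1+\delta)H_g(y;B)+C_\delta\int_B|\nabla y|\dd x.
\]
\end{lemma}
\begin{proof}
{\bf Step 1. Rounding at scale $\eps$.}
For $\rho\in(0,1)$ set
\[
v^i:=\eps\Big\lfloor\frac{y^i}\eps+\rho\Big\rfloor,\qquad\sigma_\rho:=\eps\sum_{i=1}^m\sum_{k\in\Z}\big|D\chi_{\{y^i\ge\eps(k-\rho)\}}\big|.
\]
By the coarea formula, $\int_0^1\sigma_\rho(A)\dd\rho\le m|Dy|(A)$ for every Borel set $A\subset B$. Let $L:=\{x\in J_y:|[y](x)|>\eps\}$, and choose $\rho$ with $\sigma_\rho(B)<\infty$ and $\sigma_\rho(B\setminus L)\le m|Dy|(B\setminus L)$. Then $|Dv|\le\sigma_\rho$, the function $v$ is piecewise constant, and $|v-y|\le\sqrt m\,\eps$.

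On $L$ we have $|[v]-[y]|\le2\sqrt m\,\eps$, so \eqref{pert} gives
\[
H_g(v;L)\le H_g(y;L)+Cg_0(\eps)\calH^{n-1}(L).
\]
Every jump of $v$ has size at least $\eps$, so by concavity
\[
H_g(v;B\setminus L)\le c\,\frac{g_0(\eps)}\eps|Dv|(B\setminus L)\le C\,\frac{g_0(\eps)}\eps|Dy|(B\setminus L).
\]
Adding these estimates, we obtain
\begin{equation}\label{onescale}
H_g(v;B)\le H_g(y;B)+C\,\frac{g_0(\eps)}\eps\Big(\int_B|\nabla y|\dd x+\int_{J_y}\eps\wedge|[y]|\dH\Big).
\end{equation}

{\bf Step 2. Choice of the scale.}
By \eqref{super} there are $\delta/\sqrt m=\eps_1>\eps_2>\dots$ such that at each step $g_0(\eps_k)$ is at least halved and $g_0(\eps_k)/\eps_k$ is at least doubled. Summing two geometric series gives, for all $t>0$,
\[
\sum_k\frac{g_0(\eps_k)}{\eps_k}(\eps_k\wedge t)=\sum_{\eps_k\le t}g_0(\eps_k)+t\sum_{\eps_k>t}\frac{g_0(\eps_k)}{\eps_k}\le4g_0(t).
\]
Hence for some $\eps\in\{\eps_1,\dots,\eps_N\}$ the jump integral in \eqref{onescale} contributes at most $CH_g(y;B)/N$. Take $N\ge C/\delta$ and $C_\delta:=Cg_0(\eps_N)/\eps_N$.
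\end{proof}

\begin{proposition}\label{surf}
For $\calH^{n-1}$-a.e.\ $x\in J_u$ one has $\Theta_{n-1}(x)\ge\hat g([u](x),\nu_u(x))$.
\end{proposition}
\begin{proof}
We may assume $\Theta_{n-1}(x)<\infty$. Take coordinates with $x=0$, and write $z:=[u](x)$, $\nu:=\nu_u(x)$ and $u_0:=u^-(x)+u_{z,\nu}$.

{\bf Step 1. Two error terms.}
H\"older's inequality and \eqref{Psi} give
\begin{equation}\label{err1}
\limsup_j\int_{B_r}|\nabla u_j|\dd x\le Cr^{n/q'}\big(\mu(\oB_r)+r^n\big)^{1/q}=o(r^{n-1}).
\end{equation}
We claim that, for $\calH^{n-1}$-a.e.\ choice of $x$,
\begin{equation}\label{err2}
\lim_j\int_{B_r}g_0(|u_j-u_0|)\dd x=\int_{B_r}g_0(|u-u_0|)\dd x=o(r^n).
\end{equation}
The first equality holds because $g_0$ grows at most linearly. For the second we compose with $g_0$, as in \cite[proof of Proposition~1.1]{CFI}. The function $t\mapsto g_0(1+|t|)$ is Lipschitz and also has modulus of continuity $g_0$. By the chain rule, $\sum_ig_0(1+|u_j^i|)$ is therefore bounded in $BV(\Omega)$, and its limit $\theta:=\sum_ig_0(1+|u^i|)$ belongs to $BV(\Omega)$. So at $\calH^{n-1}$-a.e.\ point the blow-ups $\theta(r\,\cdot)$ converge in $L^1(B_1)$ \cite[Theorem~3.78]{AFP}. The functions $g_0(|u(r\,\cdot)-u_0|)$ tend to $0$ in measure and are bounded by $\theta(r\,\cdot)+C$. Thus they tend to $0$ in $L^1(B_1)$, which proves \eqref{err2}.

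{\bf Step 2. Comparison with the cell formula.}
Let $v_j$ be given by Lemma~\ref{round} for $u_j$ on $B_r$. For $t<r$ we have $\chi_{B_t}(v_j-u_0)\in\calP(\oB_t)$. By \eqref{cell} and scaling, for a.e.\ $t<r$,
\[
\omega_{n-1}t^{n-1}\hat g(z,\nu)\le H_g(v_j;B_r)+c\int_{\partial B_t}g_0(|v_j-u_0|)\dH.
\]
Fix $\lambda\in(0,1)$ and average over $t\in(\lambda r,r)$ to obtain
\begin{align*}
\omega_{n-1}(\lambda r)^{n-1}\hat g(z,\nu)\le{}&(1+\delta)\mu_j(B_r)+C_\delta\int_{B_r}|\nabla u_j|\dd x\\
&+\frac c{(1-\lambda)r}\int_{B_r}\big(g_0(|u_j-u_0|)+g_0(\delta)\big)\dd x.
\end{align*}
Let $j\to\infty$, divide by $\omega_{n-1}r^{n-1}$ and let $r\to0$. By \eqref{err1} and \eqref{err2},
\[
\lambda^{n-1}\hat g(z,\nu)\le(1+\delta)\Theta_{n-1}(x)+\frac{Cg_0(\delta)}{1-\lambda}.
\]
Now let $\delta\to0$ and then $\lambda\to1$.
\end{proof}

\subsection{Lower semicontinuity for bulk energies}

\begin{lemma}\label{qcBV}
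Let $\xi\in\R^{m\times n}$ and $\delta>0$. There is $C_{\xi,\delta}$ such that, for every ball $B$, every $w\in BV(\R^n;\R^m)$ vanishing outside $B$, and every Borel set $E\subset B$,
\[
|B|\Psi^\qc(\xi)\le\int_E\big(\Psi(\xi+\nabla w)+\delta|\nabla w|^q\big)\dd x+C_{\xi,\delta}R,
\]
where $R:=\int_{B\setminus E}(1+|\nabla w|)\dd x+|D^sw|(\R^n)$.
\end{lemma}
\begin{proof}
For $\lambda\ge1+|\xi|$ let $G:=\{x:|Dw|(B_s(x))\le\lambda|B_s|\text{ for all }s>0\}$. There is a $C\lambda$-Lipschitz map $\varphi$ on $\R^n$ with $\varphi=w$, and hence $\nabla\varphi=\nabla w$, a.e.\ on $G$ \cite[Section~6.6.2]{EG}. The weak-type estimate for the maximal function, applied to $|Dw|-|\nabla w|\chi_{\{2|\nabla w|\le\lambda\}}\dd x$, gives
\[
\lambda|\R^n\setminus G|\le C\int_{E\cap\{2|\nabla w|>\lambda\}}|\nabla w|\dd x+CR.
\]
The set $G$ contains the complement of some ball $B'\supset B$. So $\varphi=0$ outside $B'$, and $|B'|\Psi^\qc(\xi)\le\int_{B'}\Psi^\qc(\xi+\nabla\varphi)\dd x$. The integrand equals $\Psi^\qc(\xi)$ on $G\setminus B$, is at most $\Psi(\xi+\nabla w)$ on $G\cap E$, and is at most $C\lambda^q$ elsewhere. Therefore
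\[
|B|\Psi^\qc(\xi)\le\int_E\Psi(\xi+\nabla w)\dd x+C\lambda^{q-1}\int_{E\cap\{2|\nabla w|>\lambda\}}|\nabla w|\dd x+C\lambda^qR.
\]
Average over $\lambda_k:=2^k(1+|\xi|)$, $k=1,\dots,N$. Since $q>1$, we have $\sum_{\lambda_k<2t}\lambda_k^{q-1}t\le Ct^q$. The middle term thus has average at most $\frac CN\int_E|\nabla w|^q\dd x$, and we take $N\ge C/\delta$.
\end{proof}

\begin{proposition}\label{bulk}
For a.e.\ $x\in\Omega$ one has $\Theta_n(x)\ge\Psi^\qc(\nabla u(x))$.
\end{proposition}
\begin{proof}
Let $x=0$ be a point of approximate differentiability with $\Theta_n(x)<\infty$. Set $\xi:=\nabla u(0)$ and $a(y):=u(0)+\xi y$. For $\eta>0$ we apply Lemma~\ref{qcBV} on $B_r$ with
\[
w_j:=\chi_{B_r}\tau_{\eta r}(u_j-a),\qquad E_j:=B_r\cap\{|u_j-a|<\eta r\}.
\]
We have $|\nabla w_j|\le|\nabla u_j-\xi|$ on $B_r$, and $\xi+\nabla w_j=\nabla u_j$ on $E_j$. For small $r$, with $C$ depending on $x$,
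\[
\limsup_j\int_{B_r}|\nabla w_j|^q\dd x\le Cr^n,\qquad\limsup_j|B_r\setminus E_j|=o(r^n),
\]
by \eqref{Psi} and by approximate differentiability. H\"older's inequality then gives $\limsup_j\int_{B_r\setminus E_j}(1+|\nabla w_j|)\dd x=o(r^n)$. The jump of $w_j$ on $\partial B_r$ has mass at most $C\eta r^n$, and inside $B_r$ we use \eqref{min}:
\[
|D^sw_j|(\R^n)\le C\eta r^n+C\frac{\eta r}{g_0(\eta r)}\mu_j(B_r).
\]
Let $j\to\infty$, divide by $|B_r|$ and let $r\to0$. By \eqref{super},
\[
\Psi^\qc(\xi)\le\Theta_n(x)+C\delta+CC_{\xi,\delta}\,\eta.
\]
Now let $\eta\to0$ and then $\delta\to0$.
\end{proof}

\subsection{Lower semicontinuity for free-discontinuity energies}

Since $|J_u|=0$, Propositions~\ref{surf} and~\ref{bulk} and (D1) give
\begin{equation}\label{lower}
H_{\Psi^\qc}(u)+H_{\hat g}(u)\le\mu(\Omega\setminus J_u)+\mu(J_u)\le\lim_jH(u_j).
\end{equation}

\section{Relaxation}\label{s:rel}

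We first show that, near almost every jump point, adding a piecewise constant function makes the jump flat and constant up to a negligible error.

\begin{lemma}\label{flat}
Let $A$ be bounded and open, and let $u\in SBV(A;\R^m)$ with $H_{g_0}(u;A)<\infty$. For $x\in J_u$ write $z:=[u](x)$, $\nu:=\nu_u(x)$ and $u_x:=u_{z,\nu}(\cdot-x)$. For $\calH^{n-1}$-a.e.\ $x\in J_u$ there are $w_{x,r}\in\calP(\oB_r(x))$ with $|w_{x,r}|\le|z|$ and
\[
H_{g_0}(u+w_{x,r}-u_x;\oB_r(x))=o(r^{n-1})\qquad\text{as }r\to0.
\]
\end{lemma}
\begin{proof}
Up to a null set, $J_u$ is covered by countably many $C^1$ graphs. So we may assume that $x$ lies on such a graph $\Gamma$ and that $\nu$ is normal to $\Gamma$ at $x$. Let $E$ be the side of $\Gamma$ into which $\nu$ points, and write $B_r:=B_r(x)$. We may also assume that (D2) holds at $x$ for the countably many functions $g_0(|[u-z'\chi_E]|)$, $z'\in\mathbb Q^m$. Then
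\begin{align*}
H_{g_0}(u-z\chi_E;\oB_r)&\le H_{g_0}(u-z'\chi_E;\oB_r)+g_0(|z-z'|)\calH^{n-1}(\Gamma\cap\oB_r)\\
&=\big(2g_0(|z-z'|)+o(1)\big)\omega_{n-1}r^{n-1}.
\end{align*}
Letting $z'\to z$ shows that the left-hand side is $o(r^{n-1})$. Set $w_{x,r}:=\chi_{B_r}(u_x-z\chi_E)$, so that
\[
u+w_{x,r}-u_x=(u-z\chi_E)+\chi_{\R^n\setminus B_r}(z\chi_E-u_x).
\]
Within $\oB_r$, the last term jumps only on the part of $\partial B_r$ between $\Gamma$ and its tangent plane at $x$. This part has area $o(r^{n-1})$, and the jump there has size $|z|$.
\end{proof}

\begin{lemma}\label{corrw}
Let $A$ and $u$ be as in Lemma~\ref{flat}, and let $\delta>0$. There is a piecewise constant $w$ with compact support in $A$ such that $\|w\|_{L^1}\le\delta$ and $H_g(u+w;A)\le H_{\hat g}(u;A)+\delta$.
\end{lemma}
\begin{proof}
Let $\sigma:=H_{\hat g}(u;\cdot)$. By Lemma~\ref{hatg}, $\sigma$ is finite and $H_g(u;\cdot)\le c^2\sigma$. Almost every $x\in J_u$ satisfies the conclusion of Lemma~\ref{flat} and, by (D2),
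\[
\sigma(\oB_r(x))=(\hat g(z,\nu)+o(1))\,\omega_{n-1}r^{n-1},\qquad\hat g(z,\nu)>0.
\]
For such $x$ choose $w_x\in\calP(\oB_1)$ with $H_g(u_{z,\nu}+w_x;\oB_1)<(1+\delta)\omega_{n-1}\hat g(z,\nu)$, and set
\[
\tilde w_{x,r}:=w_{x,r}+w_x\Big(\frac{\cdot-x}r\Big).
\]
Then $u+\tilde w_{x,r}$ is the sum of the rescaled competitor $u_x+w_x((\cdot-x)/r)$ and the function estimated in Lemma~\ref{flat}. Also $\|\tilde w_{x,r}\|_{L^1}=O(r^n)$. By \eqref{pert}, for all small $r$,
\[
H_g(u+\tilde w_{x,r};\oB_r(x))\le(1+\delta)\sigma(\oB_r(x)),\qquad\|\tilde w_{x,r}\|_{L^1}\le\delta\sigma(\oB_r(x)).
\]
By the covering theorem, finitely many disjoint closed balls of this kind, contained in $A$, cover $A$ up to a set of $\sigma$-measure less than $\delta$. The sum $w$ of the corresponding $\tilde w_{x,r}$ satisfies $\|w\|_{L^1}\le\delta\sigma(A)$ and $H_g(u+w;A)\le(1+\delta)\sigma(A)+c^2\delta$. Since $\delta$ is arbitrary, the lemma follows.
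\end{proof}

\begin{lemma}\label{envelope}
One has $\hat g=g_{BV}$.
\end{lemma}
\begin{proof}
Let $h\le g$ be $BV$-elliptic, let $r:=1/4$, and let $w\in\calP(\oB_r)$. Then
\[
h(z,\nu)\le H_h(u_{z,\nu}+w;Q^\nu)\le H_g(u_{z,\nu}+w;\oB_r)+(1-\omega_{n-1}r^{n-1})h(z,\nu).
\]
Taking the infimum over $w$ gives $h\le\hat g$. Hence $g_{BV}\le\hat g$.

Since $\hat g\le g$, it remains to prove that $\hat g$ is $BV$-elliptic. Let $v-u_{z,\nu}$ be piecewise constant with compact support in $Q^\nu$, and let $Q^\nu\subset B_R$. Lemma~\ref{corrw}, applied to $v$ on $B_R$, gives $w$ such that
\begin{align*}
\omega_{n-1}R^{n-1}\hat g(z,\nu)&\le H_g(v+w;B_R)\le H_{\hat g}(v;B_R)+\delta\\
&=H_{\hat g}(v;Q^\nu)+(\omega_{n-1}R^{n-1}-1)\hat g(z,\nu)+\delta.
\end{align*}
Letting $\delta\to0$ gives $\hat g(z,\nu)\le H_{\hat g}(v;Q^\nu)$.
\end{proof}

\begin{lemma}\label{corrphi}
Let $u\in SBV(\Omega;\R^m)$ with $\nabla u\in L^q$, and let $\delta>0$. There is a Lipschitz map $\varphi$ with $|\varphi|\le\delta$ and $H_\Psi(u+\varphi)\le H_{\Psi^\qc}(u)+\delta$.
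\end{lemma}
\begin{proof}
For a.e.\ $x$ one has $\nabla u(x+r\,\cdot)\to\nabla u(x)$ in $L^q(B_1)$. By \eqref{dac}, choose $\varphi_x\in W_0^{1,\infty}(B_1;\R^m)$ with
\[
\int_{B_1}\Psi(\nabla u(x)+\nabla\varphi_x)\dd y<|B_1|\big(\Psi^\qc(\nabla u(x))+\delta\big).
\]
Both $\Psi$ and $\Psi^\qc$ are continuous with $q$-growth. So for all small $r$ the map $\varphi_{x,r}:=r\varphi_x((\cdot-x)/r)$ satisfies $|\varphi_{x,r}|\le\delta$ and
\[
H_\Psi(u+\varphi_{x,r};B_r(x))\le H_{\Psi^\qc}(u;B_r(x))+\delta|B_r|.
\]
Select finitely many disjoint balls of this kind in $\Omega$ such that $H_\Psi(u;\cdot)$ is less than $\delta$ on the rest of $\Omega$. The sum $\varphi$ of the corresponding $\varphi_{x,r}$, extended by zero, satisfies the claim with error $\delta(|\Omega|+1)$. Again $\delta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The lower bound follows from \eqref{domain}, \eqref{lower} and Lemma~\ref{envelope}.

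For the upper bound, let $u\in(GSBV\cap L^1(\Omega))^m$ with $\nabla u\in L^q$ and $H_{\hat g}(u)<\infty$. Then $H_{g_0}(u)<\infty$ by Lemma~\ref{hatg}. By \eqref{trunc} and the lower semicontinuity of $\overline H$, we may assume that $u\in SBV(\Omega;\R^m)$. Take $w$ and $\varphi$ from Lemmas~\ref{corrw} and~\ref{corrphi}. Since $\nabla w=0$ and $\varphi$ has no jumps,
\[
H(u+\varphi+w)=H_\Psi(u+\varphi)+H_g(u+w)\le H_{\Psi^\qc}(u)+H_{\hat g}(u)+2\delta.
\]
As $\delta\to0$ we have $u+\varphi+w\to u$ in $L^1$, which proves the theorem.
\end{proof}

\section{Phase-field approximation}\label{s:pf}

From now on $\Omega$, $\Psi$ and $g$ are as in Theorem~\ref{phase}, and $g_0(s):=1\wedge s^{2/(p+1)}$. The function $\Psi_\infty$ is continuous and positively $q$-homogeneous, with $|\xi|^q/c\le\Psi_\infty(\xi)\le c|\xi|^q$. For $\delta\in(0,1)$ we have
\begin{equation}\label{rec}
\Psi(\xi)\ge(1-\delta)\Psi_\infty(\xi)-C_\delta,\qquad\Psi(\xi+\xi')\le(1+\delta)\Psi_\infty(\xi)+C_\delta(1+|\xi'|^q).
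\end{equation}
Indeed, these follow from uniform convergence when $|\xi|$ is large and $|\xi'|/|\xi|$ is small, and from the growth bounds otherwise. As in \cite{CFI16,CFI}, we use Young's inequality in the form
\begin{equation}\label{young}
\eps^{q-1}a^q+W(t)/\eps\ge(1-t)a\qquad\text{for }a\ge0.
\end{equation}

\subsection{Structural properties of the surface energy density}

\begin{lemma}\label{gprop}
The function $g$ is Borel and satisfies \eqref{g} for some constant.
\end{lemma}
\begin{proof}
For $s>0$ let $\kappa:=1\wedge s^{1/(p+1)}$ and $T:=\kappa^{2-q'}$. Let $\bar\beta_s$ equal $1$ outside $(0,3T)$, equal $1-\kappa$ on $[T,2T]$, and be affine in between. Let $\bar\alpha_s$ rise affinely from $0$ to $1$ on $[T,2T]$ and be constant on either side. Using $T^{1-q}=\kappa^{2-q}$, and $f(0)=0$ when $s\ge1$, we find
\begin{equation}\label{explicit}
\int_\R\big(s^qf^q(\bar\beta_s)|\bar\alpha_s'|^q+W(\bar\beta_s)+|\bar\beta_s'|^q\big)\dd t\le C\kappa^2=Cg_0(s).
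\end{equation}
Hence $g(z,\nu)\le Cg_0(|z|)$.

Conversely, take a profile for $z\ne0$ with finite energy, and now let $\kappa:=1-\min\beta>0$. Applying \eqref{young} with $a=|\beta'|$ and with $a=f(\beta)\Psi_\infty^{1/q}(\alpha'\otimes\nu)$ gives
\[
I_\nu(\alpha,\beta)\ge\max\big\{\kappa^2,\ C^{-1}(1-\kappa)\kappa^{1-p}|z|\big\}\ge C^{-1}g_0(|z|).
\]
In the last step we use the first term if $2\kappa\ge1\wedge|z|^{1/(p+1)}$, and the second otherwise.

Reversing a profile gives the symmetry. Concatenating profiles gives $g(z,\nu)\le g(z',\nu)+g(z-z',\nu)$, and hence the last condition in \eqref{g}. Finally, $g$ is continuous in $z$ and is an infimum of continuous functions of $\nu$, so it is Borel.
\end{proof}

\subsection{$\Gamma$-liminf}

\begin{proposition}\label{liminf}
Let $(u_\eps,v_\eps)\to(u,v)$ in $L^1$ along a sequence $\eps\to0$ with $\calF_\eps(u_\eps,v_\eps)$ bounded. Then $v=1$ a.e., \eqref{domain} holds, and
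\[
H_{\Psi^\qc}(u)+H_g(u)\le\liminf_{\eps\to0}\calF_\eps(u_\eps,v_\eps).
\]
\end{proposition}
\begin{proof}
The term $W(v_\eps)/\eps$ forces $v=1$. Passing to a subsequence, we assume that the energies converge and that the energy measures $\mu_\eps$ converge weakly-$*$ to $\mu$. Once \eqref{domain} is known, by (D1) it suffices to bound the densities $\Theta_n$ and $\Theta_{n-1}$ of $\mu$ from below.

{\bf Step 1. The damaged set.}
On $D_\eps:=\{f_\eps(v_\eps)<1\}$, either $v_\eps\le\frac12$ or $(1-v_\eps)^p>\frac\ell2\eps^{1/q'}$. So $W(v_\eps)\ge\eps^{1/p}/C$ there, and $|D_\eps|\le C\eps^{1-1/p}\to0$.

For $\kappa\in(0,\frac14]$ let $\psi_\eps:=0\vee\big(2-(1-v_\eps)/\kappa\big)\wedge1$. For small $\eps$ we have $\psi_\eps=1$ outside $D_\eps$. By \eqref{young}, the density of $\mu_\eps$ is at least $(1-v_\eps)|\nabla v_\eps|$. On $D_\eps$ it is also at least $\ell v_\eps(1-v_\eps)^{1-p}\Psi^{1/q}(\nabla u_\eps)$. Hence, for open $A\subset\Omega$,
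\begin{equation}\label{damage}
\begin{gathered}
\int_A|\nabla\psi_\eps|\dd x\le\kappa^{-2}\mu_\eps(A),\\
\int_{A\cap D_\eps}\psi_\eps|\nabla u_\eps|\dd x\le C\kappa^{p-1}\mu_\eps(A)+C|D_\eps|.
\end{gathered}
\end{equation}

{\bf Step 2. The limit lies in $(GSBV(\Omega))^m$.}
Let $\phi$ be a bounded $1$-Lipschitz map on $\R^m$. Then $\psi_\eps\phi(u_\eps)\to\phi(u)$ in $L^1$. The gradients are bounded in $L^q$ outside $D_\eps$, and on $D_\eps$ they are controlled by \eqref{damage}. Thus $\phi(u)\in BV$ and
\[
|D^s\phi(u)|(\Omega)\le C\big(\kappa^{p-1}+\kappa^{-2}\|\phi\|_\infty\big).
\]
In particular, every component $y$ of $\tau_ku$ lies in $BV$. In the spirit of \cite{AM}, take $\phi(u)=\eta e^{\mathrm iy/\eta}$. The chain rule gives
\[
|D^cy|(\Omega)+\int_{J_y}\eta\big|e^{\mathrm i[y]/\eta}-1\big|\dH\le C(\kappa^{p-1}+\kappa^{-2}\eta),
\]
with $C$ independent of $k$. Letting $\eta\to0$ and then $\kappa\to0$ gives $D^cy=0$. Taking $\kappa=\frac14$ and averaging over $\eta\in(1,2)$ gives $\int_{J_y}1\wedge|[y]|\dH\le C$.

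{\bf Step 3. The bulk density.}
With $x$, $\xi$ and $a$ as in the proof of Proposition~\ref{bulk}, apply Lemma~\ref{qcBV} to
\[
w:=\chi_{B_r}\psi_\eps\,\tau_{\eta r}(u_\eps-a),\qquad E:=\big(B_r\cap\{|u_\eps-a|<\eta r\}\big)\setminus D_\eps.
\]
On $B_r\setminus D_\eps$ we have $f_\eps(v_\eps)=\psi_\eps=1$, and the estimates of that proof apply. Further, $|D^sw|(\R^n)\le C\eta r^n$, and by \eqref{damage}
\[
\int_{B_r\cap D_\eps}(1+|\nabla w|)\dd x\le C(\kappa^{p-1}+\kappa^{-2}\eta r)\mu_\eps(B_r)+C|D_\eps|.
\]
Letting $\eps\to0$ and then $r\to0$ gives
\[
\Psi^\qc(\xi)\le\Theta_n(x)+C\delta+CC_{\xi,\delta}(\eta+\kappa^{p-1}).
\]
Hence $\Theta_n\ge\Psi^\qc(\nabla u)$ a.e. In particular $\nabla u\in L^q$, and Step~2 and Lemma~\ref{traces} give \eqref{domain}.

{\bf Step 4. The surface density.}
For $(\alpha,\beta)\in W^{1,q}((-t,t);\R^m\times[0,1])$ let
\[
\mathcal E:=\int_{-t}^t\Big(f_\eps^q(\beta)\Psi_\infty(\alpha'\otimes\nu)+\frac{W(\beta)}\eps+\eps^{q-1}|\beta'|^q\Big)\dd s.
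\]
We claim that
\begin{equation}\label{oned}
g(\alpha(t)-\alpha(-t),\nu)\le\mathcal E+Cg_0(t^{1/q'})+C\big(2-\beta(t)-\beta(-t)\big).
\end{equation}
Since $g$ is bounded, we may assume $\mathcal E\le C$. As in \cite[Section~4.2]{CFI}, let $\tilde\alpha(s):=\int_{-t}^s\alpha'\chi_{\{f_\eps(\beta)<1\}}$. By H\"older's inequality, $|\alpha(t)-\alpha(-t)-\tilde\alpha(t)|\le Ct^{1/q'}$. The rescaled pair $(\tilde\alpha,\beta)(\eps\,\cdot)$ has $I_\nu$-energy at most $\mathcal E$ on $(-t/\eps,t/\eps)$. Extend its first component by constants, and bring the second affinely to $1$ on a unit interval at each end. This costs at most the last term in \eqref{oned} and yields a profile for $\tilde\alpha(t)$. The claim now follows from \eqref{g}.

Let $x=0\in J_u$ have finite traces, and set $z:=[u](0)$ and $\nu:=\nu_u(0)$. For $\lambda\in(0,1)$ let $S:=B_{\lambda r}\cap\nu^\perp$. Apply \eqref{oned} to $s\mapsto(u_\eps,v_\eps)(y+s\nu)$ for $y\in S$ and $t<(1-\lambda)r$. By \eqref{proj} and \eqref{rec},
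\[
(1-\delta)\int_S\mathcal E\dH\le\mu_\eps(B_r)+C_\delta r^n.
\]
Integrate \eqref{oned} in $y$, average in $t$ and let $\eps\to0$. Since $g(\cdot,\nu)$ is bounded and continuous, the average over $t\in(0,(1-\lambda)r)$ of
\[
\int_Sg\big(u(y+t\nu)-u(y-t\nu),\nu\big)\dH(y)
\]
is at most $(1-\delta)^{-1}\mu(\oB_r)+o(r^{n-1})$. The blow-ups of $u$ converge in measure to $u^-(0)+u_{z,\nu}$. So letting $r\to0$ gives $\lambda^{n-1}g(z,\nu)\le(1-\delta)^{-1}\Theta_{n-1}(x)$. Finally let $\delta\to0$ and $\lambda\to1$.
\end{proof}

\subsection{$\Gamma$-limsup}

The competitors must now be Sobolev functions, so some regularization is needed. Thanks to Lemma~\ref{flat}, it suffices to regularize a remainder with small surface energy, and for this a constant factor may be lost. We interpolate on a randomly shifted grid, as in \cite{G,Ch,CFId}.

\begin{lemma}\label{grid}
Let $\Omega\subset\subset\Omega'$ and $u\in SBV\cap L^\infty(\Omega';\R^m)$, with $\nabla u\in L^q$ and $M:=H_{g_0}(u;\Omega')<\infty$. For small $h>0$ there are functions
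\[
U_h=L_h+\sum_Q\chi_Qb_Q,
\]
where $L_h$ and $b_Q$ are Lipschitz and $Q$ runs through finitely many disjoint open cubes of side $h$, with the following properties. As $h\to0$, $U_h\to u$ in $L^1(\Omega)$ and $\nabla U_h\to\nabla u$ in $L^q(\Omega)$. Moreover, there are $s_Q>0$ with $|b_Q|\le s_Q$ on $Q$ and $\sum_Qh^{n-1}g_0(s_Q)\le C(n,m)M$.
\end{lemma}
\begin{proof}
For $y\in[0,1)^n$ consider the cubes of the grid $h(y+\Z^n)$ that meet $\Omega$. By slicing, for a.e.\ $y$ the increment of $u$ along each edge $e$ is $a_e+j_e$, where $a_e:=\int_e\partial_eu$ and $j_e$ is the sum of the jumps on $e$. Let $a_Q$ and $j_Q$ be the maxima of $|a_e|$ and $|j_e|$ over the edges of $Q$. Let $L_h$ be the multilinear interpolation of the nodal values of $u$, and on each cube $Q$ set
\[
\rho_h:=\sum_{e\subset\overline Q}\big|a_e/h-\partial_eu\big|.
\]
By subadditivity and slicing, the mean over $y$ of $\sum_Qh^{n-1}g_0(j_Q)$ is at most $CM$. For fixed $x$, the position of $x$ within its cube is uniformly distributed as $y$ varies. Hence Jensen's inequality and the continuity of translations show that the mean of $\|L_h-u\|_{L^1(\Omega)}+\|\rho_h\|_{L^q(\Omega)}^q$ tends to $0$. Choose $y$ so that both quantities are at most three times their means.

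On $Q$, each partial derivative of $L_h$ is a convex combination of the quotients $(a_e+j_e)/h$ in that direction. Therefore
\[
|\nabla L_h|\le C\frac{a_Q+j_Q}h,\qquad|\nabla L_h-\nabla u|\le C\Big(\rho_h+\frac{j_Q}h\Big),\qquad\frac{a_Q}h\le\rho_h+|\nabla u|.
\]
Call $Q$ \emph{broken} if $j_Q>h+a_Q$. The sum defining $U_h$ runs over the broken cubes, with $b_Q:=L_h(x_Q)-L_h$ for a vertex $x_Q$ of $Q$. Then $|b_Q|\le Cj_Q=:s_Q$ on $Q$, which gives the last assertion.

For $\eta\in(0,1)$ the cubes with $j_Q>\eta h$ include the broken ones and have total volume at most $CMh/g_0(\eta h)$, which tends to $0$. Hence $U_h\to u$ and $\nabla U_h\to\nabla u$ in measure. The functions $U_h$ are uniformly bounded. Also $\nabla U_h=0$ on broken cubes, and $|\nabla U_h|\le C(1+\rho_h+|\nabla u|)$ on the others. Vitali's convergence theorem concludes the proof.
\end{proof}

\begin{proposition}\label{limsup}
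Let $u\in(GSBV\cap L^1(\Omega))^m$ with $\nabla u\in L^q$. Then
\[
\calF''(u):=\Gamma\text{-}\limsup_{\eps\to0}\calF_\eps(u,1)\le H_{\Psi^\qc}(u)+H_g(u).
\]
\end{proposition}
\begin{proof}
The functional $\calF''$ is lower semicontinuous in $L^1$. By \eqref{trunc} and Lemma~\ref{corrphi}, it suffices to show $\calF''(u)\le H(u)$ for bounded $u\in SBV$ with $H(u)<\infty$. Using local bi-Lipschitz reflections and a partition of unity, as in \cite[Proposition~3.21]{AFP}, extend $u$ to a bounded $SBV$ function on some $\Omega'\supset\supset\Omega$. The extension has $\nabla u\in L^q$, $H_{g_0}(u;\Omega')<\infty$ and $\calH^{n-1}(J_u\cap\partial\Omega)=0$. Fix $\delta,\eta\in(0,1)$.

{\bf Step 1. Splitting off flat jumps.}
Let $\sigma:=H_g(u;\cdot)$. By Lemma~\ref{flat}, (D2) and the covering theorem, there are finitely many disjoint closed balls $\oB_i=\oB_{r_i}(x_i)\subset\Omega$, centred on $J_u$, with $\sigma(\Omega\setminus\bigcup_i\oB_i)<\eta$ and
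\begin{gather*}
\omega_{n-1}r_i^{n-1}g(z_i,\nu_i)<(1+\eta)\sigma(\oB_i),\\
H_{g_0}(u+w_i-u_{x_i};\oB_i)+\|w_i\|_{L^1}\le\eta\sigma(\oB_i).
\end{gather*}
Here $z_i:=[u](x_i)$, $\nu_i:=\nu_u(x_i)$ and $w_i:=w_{x_i,r_i}$. Choose $\zeta_i\in C_c^\infty(B_i;[0,1])$ equal to $1$ on so much of $B_i$ that $H_{g_0}((1-\zeta_i)u_{x_i};\oB_i)\le\eta\sigma(\oB_i)$. Set
\[
w:=\sum_iw_i,\qquad P:=\sum_i\zeta_iu_{x_i},\qquad\tilde u:=u+w-P.
\]
After shrinking $\Omega'$ we have $H_{g_0}(\tilde u;\Omega')+\|w\|_{L^1}\le C\eta$, where $C$ depends on $u$ but not on $\eta$. Apply Lemma~\ref{grid} to $\tilde u$, fix $h$, and let $U:=P+U_h$.

{\bf Step 2. A recovery sequence for $U$.}
Choose profiles $(\alpha_i,\beta_i)$ for $z_i$ with $\omega_{n-1}r_i^{n-1}I_{\nu_i}(\alpha_i,\beta_i)\le(1+\eta)\sigma(\oB_i)$. Choose $\tilde\zeta_i\in C_c^\infty(B_i;[0,1])$ equal to $1$ on the support of $\zeta_i$. Let $d_i(x):=(x-x_i)\cdot\nu_i$ and $d_Q:=\operatorname{dist}(\cdot,\R^n\setminus Q)$. With $\bar\alpha_s,\bar\beta_s$ as in \eqref{explicit}, define
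\begin{gather*}
u_\eps:=L_h+\sum_i\zeta_i\,\alpha_i(d_i/\eps)+\sum_Qb_Q\,\bar\alpha_{s_Q}(d_Q/\eps),\qquad v_\eps:=v_\eps^1\wedge v_\eps^2,\\
v_\eps^1:=1-\sum_i\tilde\zeta_i\big(1-\beta_i(d_i/\eps)\big),\qquad v_\eps^2:=1-\sum_Q\big(1-\bar\beta_{s_Q}(d_Q/\eps)\big).
\end{gather*}
These functions are in $W^{1,q}$ and are bounded uniformly in $\eps$. Outside a set $N_\eps$ of volume $O(\eps)$ we have $(u_\eps,v_\eps)=(U,1)$. On $N_\eps$, $\nabla u_\eps=X^1+X^2+O(1)$, where
\[
X^1:=\frac1\eps\sum_i\zeta_i\,\alpha_i'(d_i/\eps)\otimes\nu_i,\qquad|X^2|\le\frac1\eps\sum_Qs_Q|\bar\alpha_{s_Q}'(d_Q/\eps)|.
\]
By \eqref{rec} and the monotonicity of $f_\eps$, on $N_\eps$ we have
\[
f_\eps^q(v_\eps)\Psi(\nabla u_\eps)\le(1+\delta)\eps^{q-1}f^q(v_\eps^1)\Psi_\infty(X^1)+C_\delta\eps^{q-1}f^q(v_\eps^2)|X^2|^q+O(1).
\]
The other two terms of the energy are at most the sum of those for $v_\eps^1$ and $v_\eps^2$. In $B_i$ we have $v_\eps^1\ge\beta_i(d_i/\eps)$, with equality where $\zeta_i\neq0$, and $|\nabla v_\eps^1|\le|\beta_i'(d_i/\eps)|/\eps+O(1)$. The level sets of $d_i$ in $B_i$ have area at most $\omega_{n-1}r_i^{n-1}$, and those of $d_Q$ in $Q$ have area at most $2nh^{n-1}$. The coarea formula and \eqref{explicit} therefore give
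\begin{align*}
\calF''(U)&\le H_\Psi(U)+(1+\delta)\sum_i\omega_{n-1}r_i^{n-1}I_{\nu_i}(\alpha_i,\beta_i)+C_\delta\sum_Qh^{n-1}g_0(s_Q)\\
&\le H_\Psi(U)+(1+\delta)(1+\eta)H_g(u)+C_\delta\eta,
\end{align*}
where $C_\delta$ depends neither on $h$ nor on $\eta$.

{\bf Step 3. Conclusion.}
As $h\to0$ we have $U\to u+w$ in $L^1$ and $\nabla U\to\nabla u$ in $L^q$. Hence
\[
\calF''(u+w)\le H_\Psi(u)+(1+\delta)(1+\eta)H_g(u)+C_\delta\eta.
\]
Let $\eta\to0$, so that $w\to0$ in $L^1$, and then let $\delta\to0$.
\end{proof}

Propositions~\ref{liminf} and~\ref{limsup} together prove Theorem~\ref{phase}.

\end{document}
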